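\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bfseries Almost Envy-Free Division Under Laminar Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the division of $m$ indivisible goods among $n$ agents with additive valuations, when every bundle must respect capacities on a laminar family of sets. Biswas and Barman asked whether an allocation that is envy-free up to one good ($\EF1$) always exists in this setting. For general additive valuations the answer is known only for at most three agents.

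We prove that the answer is positive, for every number of agents, up to a polylogarithmic factor. Whenever all the goods can be allocated feasibly, there is a complete and feasible allocation that is envy-free up to $O(\log^4 m)$ goods, and it can be found in expected polynomial time. No capacity is exceeded, no slack in the capacities is assumed, and the bound depends neither on the number of agents nor on the depth of the family. The exact $\EF1$ question remains open.
\end{abstract}

\section{Introduction}
Indivisible goods cannot always be divided without envy, so it is natural to measure envy by the number of goods that must be removed to eliminate it. An allocation is \emph{envy-free up to $k$ goods} ($\EF k$) if any envy of one agent for another disappears once $k$ goods are taken out of the envied bundle. Without constraints, $\EF1$ allocations always exist~\cite{LMMS04,Bud11}. Biswas and Barman~\cite{BB18} showed that they still exist under \emph{cardinality constraints}, where the goods fall into disjoint categories and each category has a capacity.

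Capacities are often nested. A hospital that distributes shifts may allow each nurse one shift per day, five per week, and eighteen per four-week period. Such limits define a \emph{laminar matroid}. Biswas and Barman obtained $\EF1$ under these constraints for identical valuations, and left the case of heterogeneous valuations open. Eight years later the question has been settled for three agents, and it is open for four~\cite{CS26}.

For many agents the known methods stop far from $\EF1$. The algorithm of~\cite{BB18} treats one category at a time and lets the envious agents pick first. Under nested limits these agents may be barred from the next category by their earlier picks. Maximizing Nash welfare gives a multiplicative $1/2$-approximation of $\EF1$~\cite{CES25}, which allows envy of half a bundle. Discrepancy theory can make all bundles look alike to all agents~\cite{MS22}, but this requirement costs $\Omega(\sqrt n)$ goods even without constraints~\cite{MM25}.\\

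\noindent
{\bf Our Contributions:} We establish the following results for arbitrary laminar matroids and any number of agents.
\begin{enumerate}
\item Under additive valuations, a complete and feasible $\EF k$ allocation with $k=O(\log^4 m)$ always exists and can be computed in expected polynomial time (Theorem~\ref{thm:main}). To our knowledge this is the first polylogarithmic bound, even for disjoint categories combined with a single overall capacity. When $m$ is polynomial in $n$, it is exponentially below the $\sqrt n$ barrier.
\item Every laminar constraint can be replaced by a \emph{block system}: a family of overlapping unit-capacity categories that forms a forest of logarithmic depth (Theorem~\ref{thm:blocks}).
\item In a block system, every fractional allocation close to equal division can be rounded with two kinds of control at once (Theorem~\ref{thm:round}). A few linear functions per agent are preserved almost exactly, and polynomially many others deviate about as much as they would under independent rounding.
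\end{enumerate}

To obtain the first result from the other two, we tilt equal division slightly in favor of each agent. This gives agent $i$ a margin over agent $j$ that is \emph{quadratic} in a certain distance between their valuations. The rounding error in the comparison is only \emph{linear} in that distance. The margin therefore absorbs the error unless the distance is small, and in that case the error is small too.

We do not resolve the $\EF1$ question. Our bound is asymptotic, and its constant is large.

\subsection{Related Work}
For identical additive valuations, $\EF1$ allocations exist under base-orderable matroids~\cite{BB19}. Following Akrami et al.~\cite{ALRV25}, B\'erczi et al.~\cite{BLRT26} extended this to all matroids. For different valuations, Dror et al.~\cite{DFS23} handle base-orderable matroids with two agents, or with three agents and binary values.

The closest work is that of Cookson and Shah~\cite{CS26}. They obtain $\EF1$ for three agents under laminar matroids, and report that Equbal proved this independently. Using the reductions to partition matroids of B\'erczi et al.~\cite{BSY21}, they also obtain $\EF1$ when about half of the agents could hold all the goods. Dupr\'e la Tour~\cite{Dup26} obtains $\EF2$ for three agents with monotone valuations under laminar matroids.

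Our proof borrows several ideas. Perturbing equal division by letting all agents choose from a common menu comes from truthful mechanism design~\cite{FWVP24,SP23}. Garg et al.~\cite{GNS25} use the resulting envy margins to absorb rounding errors for random valuations. Treating each agent's most valuable goods separately follows Manurangsi and Suksompong~\cite{MS22}. Our exchanges between two agents are the Kempe chains of edge coloring, and the linear feedback in our random walk is modeled on the self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS21}.

\section{Notation and Preliminaries}\label{sec:prelim}
There are $n$ agents and $m\ge2$ goods, and agent $i$ has a nonnegative additive valuation $v_i$. We are given a \emph{laminar} family $\cL$ of subsets of $[m]$ (any two members are disjoint or nested) and an integer capacity $k_C$ for each $C\in\cL$. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of all the goods. It is \emph{feasible} if $|A_i\cap C|\le k_C$ for all $i$ and $C$. We assume that a feasible allocation exists, which implies $k_C\ge\lceil |C|/n\rceil$. An allocation is $\EF k$ if for all $i,j$ there is a set $Q$ of at most $k$ goods with $v_i(A_i)\ge v_i(A_j\setminus Q)$.

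For $n\le3$, a feasible $\EF1$ allocation can be found in polynomial time: by cut-and-choose from~\cite{BB18} for two agents, and by~\cite{CS26} for three. For $m\le n$ we give the goods to distinct agents. In the remaining case we add fewer than $n$ worthless, unconstrained goods. We may thus assume throughout that
\[ n\ge4,\qquad m>n,\qquad n \text{ divides } m .\]
Put $\ell=\lceil\log_2m\rceil\ge3$ and fix the parameters
\[ D=5\ell,\quad M=10D,\quad \varepsilon=\frac1{50D},\quad L=\ell+2,\quad \lambda=15\ell,\quad K=\frac{400M\lambda L}{\varepsilon}=O(\log^4m).\]

A \emph{block system} is a set $\Omega$ of $N\le m^2$ \emph{tokens}, covered by $n$-element subsets called \emph{blocks}. Each block is either \emph{primary} or \emph{secondary}, and the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item Blocks of the same kind are disjoint. So each token lies in one block, in which case it is \emph{private}, or in two.
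\item At least $n/2$ tokens of every primary block are private.
\item The graph that joins intersecting blocks is a forest, and each of its paths contains at most $D$ blocks.
\end{enumerate}
A nonempty intersection of two blocks is a \emph{link}. By (B1) and (B2), a link has at most $n/2$ tokens.

An \emph{assignment} gives each token to one agent so that every agent holds exactly one token of every block. One can be found by treating the blocks from the roots of the forest downwards. We identify an assignment with its incidence matrix $S\in\{0,1\}^{n\times\Omega}$, whose rows are $S_1,\dots,S_n$. Matrices in $\R^{n\times\Omega}$ are treated as vectors, with inner product $\ip{\cdot}{\cdot}$, Euclidean norm $\|\cdot\|$, and entrywise norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$.

Let $W\subseteq\R^\Omega$ be the space of vectors that sum to zero on every block. Let $\cD$ be the space of matrices whose rows lie in $W$ and whose columns sum to zero, and let $U$ be the matrix with all entries $1/n$. Then $S-U\in\cD$ for every assignment $S$. A matrix $X$ is \emph{$\eta$-uniform} if $X-U\in\cD$ and $\|X-U\|_\infty\le\eta/n$.

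We use Freedman's inequality in the following form.
\begin{lemma}[\cite{Fre75}]\label{lem:freedman}
Let $\zeta_1,\dots,\zeta_T$ be martingale differences with $|\zeta_\tau|\le c$, and let $\nu>0$. With probability at least $1-2e^{-\lambda}$, either the sum of their conditional variances exceeds $\nu$, or $|\sum_\tau\zeta_\tau|\le\sqrt{2\nu\lambda}+\frac23c\lambda$.
\end{lemma}

\section{Main Results}
\begin{theorem}\label{thm:main}
Consider any instance with additive valuations and a laminar matroid constraint that admits a feasible allocation. It has a feasible $\EF k$ allocation with $k=O(\log^4m)$, and such an allocation can be computed in expected polynomial time.
\end{theorem}

Section~\ref{sec:main} derives this theorem from the next two, which are proved in Sections~\ref{sec:blocks} and~\ref{sec:round}.

\begin{theorem}\label{thm:blocks}
In polynomial time one can construct a block system and place the goods on distinct tokens so that the following holds. In every assignment, the tokens of each agent carry at most $\lceil|C|/n\rceil$ goods of each $C\in\cL\cup\{[m]\}$.
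\end{theorem}

Thus every assignment defines a feasible allocation.

\begin{theorem}\label{thm:round}
Consider a block system and an $(\varepsilon/2)$-uniform matrix $X$. Suppose that each agent has at most $L$ \emph{anchor} vectors $y\in W$ with $\|y\|_\infty\le1$, and that there are at most $m^2$ \emph{test} vectors $u\in\R^\Omega$ with $\|u\|_\infty\le2$. In expected polynomial time one can find an assignment $S$ such that, for every agent $j$,
\begin{align}
|\ip{y}{S_j-X_j}|&\le K &&\text{for every anchor $y$ of $j$},\label{eq:anchor}\\
|\ip{u}{S_j-X_j}|&\le 7\sqrt{M\lambda\|u\|^2/n}+9M\lambda &&\text{for every test vector $u$}.\label{eq:test}
\end{align}
\end{theorem}

\section{$\mathbf{EF}k$ Allocations Under Laminar Constraints: Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $P=200K$. We show that Algorithm~\ref{alg:main} returns an $\EF k$ allocation with $k=2P$. The allocation is feasible by Theorem~\ref{thm:blocks}. If the algorithm stops in Step 1, every bundle has at most $m/n\le P$ goods and there is nothing to prove.

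\begin{algorithm}[ht]
\caption{Tilt and Round}\label{alg:main}
\begin{algorithmic}[1]
\STATE Construct the block system of Theorem~\ref{thm:blocks}. If $m\le nP$, return the allocation defined by any assignment.
\STATE For each agent $i$, let $H_i$ consist of her $nP$ most valuable goods, and let $\rho_i=\min_{g\in H_i}v_i(g)$.
\STATE Define $w_i\in[0,1]^\Omega$ to be $\min\{v_i(g)/\rho_i,1\}$ on the token carrying $g$, and $0$ on empty tokens. If $\rho_i=0$, set $w_i=0$. Let $z_i$ be the orthogonal projection of $w_i$ onto $W$.
\STATE Choose $s_i\in\{0,\dots,\ell\}$ and a rational $\beta_i\in[\frac1{16},\frac18]$ such that $p_i=\beta_iz_i$ satisfies $4^{s_i}-1\le\|p_i\|^2\le4^{s_i}$.
\STATE For $s=0,\dots,\ell$, form the menu $Y_s=\{0\}\cup\{p_i:s_i=s\}$. For each agent $j$, let $y_j^s$ maximize $\ip{p_j}{y}$ over $y\in Y_s$, and let $\bar y^s=\frac1n\sum_jy_j^s$.
\STATE With $\delta=\varepsilon/(4L)$, set $X_j=U_j+\frac\delta n\sum_{s}(y_j^s-\bar y^s)$.
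\STATE Apply Theorem~\ref{thm:round} to $X$. The anchors of $j$ are $p_j,y_j^0,\dots,y_j^\ell$. The test vectors are all $u_{ij}=p_i-y_j^{s_i}$ and, for each $i$, the indicator of the tokens carrying $H_i$.
\STATE Return the allocation $(A_1,\dots,A_n)$ defined by the resulting assignment $S$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:valid}
Step 4 can be carried out, $\|p_i\|_\infty\le1$ for all $i$, and the hypotheses of Theorem~\ref{thm:round} hold in Step 7.
\end{lemma}
\begin{proof}
Write $z_i=w_i-\sum_B\pi_B\mathbf 1_B$. Let $a$ and $b$ be the maxima of $|\pi_B|$ over primary and secondary blocks, respectively. Since $z_i$ sums to zero on $B$, the number $\pi_B$ is the average over $t\in B$ of $w_i(t)-\pi_{B'}$. Here $B'$ is the other block containing $t$, and that term is absent if $t$ is private. By (B2) we get $a\le1+b/2$, and also $b\le1+a$. Hence $a\le3$, $b\le4$, and $\|z_i\|_\infty\le8$.

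If $\|z_i\|\le8$, take $\beta_i=1/8$ and $s_i=0$. Otherwise take $s_i$ with $2^{s_i}\le\|z_i\|/8<2^{s_i+1}$, and let $\beta_i$ approximate $2^{s_i}/\|z_i\|\in(\frac1{16},\frac18]$ from below, by bisection. Then $2^{s_i}\le\sqrt N\le m$, so $s_i\le\ell$. In both cases $\|p_i\|_\infty\le1$.

It follows that $X-U\in\cD$ has entries of absolute value at most $2L\delta/n=\varepsilon/(2n)$. Each agent has $L$ anchors, and there are $n^2+n\le m^2$ test vectors, all within the required norms.
\end{proof}

\begin{lemma}\label{lem:capped}
For all agents $i,j$ we have $\ip{w_i}{S_j-S_i}\le48K$.
\end{lemma}
\begin{proof}
Let $y=y_j^{s_i}$, $u=p_i-y$, and $V=\|u\|^2/n$. In every menu, agent $i$'s choice has at least as large an inner product with $p_i$ as agent $j$'s choice. In the menu $Y_{s_i}$ she could have chosen $p_i$. Since $\|y\|^2\le\|p_i\|^2+1$, we obtain
\[ \ip{p_i}{X_i-X_j}\ \ge\ \frac\delta n\ip{p_i}{p_i-y}\ \ge\ \frac{\delta}{2n}\bigl(\|u\|^2-1\bigr)\ \ge\ \frac{\delta V}2-1 .\]
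Together with \eqref{eq:anchor} and \eqref{eq:test}, this gives
\begin{align*}
\ip{p_i}{S_j-S_i}&=\ip{p_i}{X_j-X_i}+\ip{u}{S_j-X_j}+\ip{y}{S_j-X_j}-\ip{p_i}{S_i-X_i}\\
&\le-\frac{\delta V}2+1+7\sqrt{M\lambda V}+9M\lambda+2K .
\end{align*}
For every $V\ge0$ we have $7\sqrt{M\lambda V}-\delta V/2\le49M\lambda/(2\delta)\le K/4$. So the right-hand side is at most $3K$. Finally, $S_j-S_i\in W$, and therefore $\ip{w_i}{S_j-S_i}=\ip{p_i}{S_j-S_i}/\beta_i\le48K$.
\end{proof}

\begin{lemma}
For all agents $i,j$ we have $|A_j\cap H_i|\le2P$ and $v_i(A_j\setminus H_i)\le v_i(A_i)$.
\end{lemma}
\begin{proof}
Let $u$ be the indicator of the tokens carrying $H_i$. Then $\|u\|^2/n=P$ and $P/2\le\ip{u}{X_j}\le3P/2$. Since $P\ge80000M\lambda$, the bound in \eqref{eq:test} is at most $P/4$. Thus $50K=P/4\le|A_j\cap H_i|\le2P$.

If $\rho_i=0$, then $v_i(A_j\setminus H_i)=0$. Otherwise $w_i$ equals $1$ on the goods of $H_i$ and $v_i/\rho_i$ on the other goods. By Lemma~\ref{lem:capped},
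\[ v_i(A_j\setminus H_i)=\rho_i\bigl(\ip{w_i}{S_j}-|A_j\cap H_i|\bigr)\le\rho_i\ip{w_i}{S_i}\le v_i(A_i).\qedhere\]
\end{proof}

Steps 1--6 take polynomial time, and Step 7 takes expected polynomial time. This proves Theorem~\ref{thm:main}.

\section{From Laminar Families to Block Systems: Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}
Extend the nonempty members of $\cL$ to a binary tree of sets, with root $[m]$ and the singletons as leaves. We process the tree from the leaves up. For each node $C$ we keep a set $I$ of \emph{loose} goods, not yet placed on tokens, and a set $O$ of empty tokens that we call \emph{open}. At a leaf $\{g\}$ we have $I=\{g\}$ and $O=\emptyset$. At any other node we unite the sets of the two children and apply the following rules in order.
\begin{enumerate}[label=(R\arabic*)]
\item If $|I|\ge n/2$, create a primary block of $n$ new tokens. Place the goods of $I$ on $|I|$ of them, add the others to $O$, and empty $I$.
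\item If $1\le|I|\le|O|$, remove $|I|$ tokens from $O$ and place the goods of $I$ on them. These tokens and $n-|I|$ new empty tokens form a secondary block. Empty $I$.
\item While $|O|\ge n$, remove $n$ tokens from $O$ and make them a secondary block. These tokens stay empty.
\end{enumerate}
Tokens are removed from $O$ in a specific order. The \emph{size} of a component of the current block graph is its number of primary blocks. We go through the primary blocks that meet $O$ in increasing order of component size, and use up the open tokens of each before turning to the next.

After a node is processed,
\begin{equation}\label{eq:inv}
\text{either } I=\emptyset \text{ and } |O|<n,\qquad\text{or}\qquad |O|<|I|<n/2 .
\end{equation}
In particular, $|I|<n$ whenever (R1) is applied. Let $p$ and $q$ count the blocks created by (R1) and by (R3), respectively, in the subtree of $C$. Every rule preserves the identity $|C|=n(p-q)-|O|+|I|$. By \eqref{eq:inv},
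\begin{equation}\label{eq:ceil}
\lceil|C|/n\rceil=\begin{cases}p-q&\text{if }I=\emptyset,\\ p-q+1&\text{otherwise.}\end{cases}
\end{equation}
Since $n$ divides $m$, the root ends with $I=O=\emptyset$. So every good is placed.

\begin{lemma}
The construction yields a block system.
\end{lemma}
\begin{proof}
Properties (B1) and (B2) hold because a token leaves $O$ only once, and tokens that receive goods in (R1) are never open. The primary blocks contain at most $2m$ tokens, of which at most $m$ are ever open. Each application of (R2) uses an open token and creates fewer than $n$ new ones. Hence $N\le(n+1)m\le m^2$.

For (B3), we maintain that every component is a tree rooted at a primary block, and that only the root can have open tokens. A new secondary block then meets the roots of distinct components, and it exhausts all of them except possibly the last. Make it a child of the last root and the parent of the other roots. This preserves the invariant.

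The last component is the largest of those merged. So the depth of an existing block changes only when it grows by $2$ while the size of its component at least doubles. Every depth is therefore at most $2\ell+1$, and a path contains at most $4\ell+3\le D$ blocks.
\end{proof}

\begin{lemma}
In every assignment, an agent receives at most $\lceil|C|/n\rceil$ goods of each node $C$.
\end{lemma}
\begin{proof}
Take $p$, $q$, and $I$ as they are after $C$ is processed. The goods of $C\setminus I$ lie on tokens of the $p$ primary blocks. The agent holds exactly $p$ tokens of these blocks. Among them are her $q$ tokens in the blocks created by (R3), which are empty. So she receives at most $p-q$ goods of $C\setminus I$. The goods of $I$ stay together until they are placed in a single block, so she receives at most one of them. Now apply \eqref{eq:ceil}.
\end{proof}

The two lemmas prove Theorem~\ref{thm:blocks}.

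\section{Rounding in Block Systems: Proof of Theorem~\ref{thm:round}}\label{sec:round}
We round $X$ by a random walk on assignments. Put $h=1/(2N)$. The key fact is that from \emph{any} assignment, small random steps can drift exactly towards \emph{any} nearly uniform target.

\begin{lemma}\label{lem:step}
Given an assignment $S$ and an $\varepsilon$-uniform matrix $X'$, one can compute in polynomial time a distribution over assignments $S'$ such that $\E S'=(1-h)S+hX'$, and $S'$ always differs from $S$ in at most $M$ entries.
\end{lemma}
\begin{proof}
Let $t_B(a)$ be the token that agent $a$ holds in block $B$ under $S$. For $Z\in\cD$ and $a\ne b$, write $Z_B(a,b)=Z_{a,t_B(b)}$. These numbers determine $Z$, since its columns sum to zero. Call $Z_B(a,b)-Z_B(b,a)$ the \emph{net flow} of $Z$ from $a$ to $b$ in $B$. It is conserved at every agent, because
\[ \sum_{b\ne a}Z_B(a,b)=-Z_{a,t_B(a)}=\sum_{b\ne a}Z_B(b,a).\]
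A \emph{move} is a matrix $Z=S'-S$ with $S'$ an assignment. For a move, $Z_B(a,b)=1$ means that $a$ takes $b$'s token in $B$. We will write $X'-S$ as a nonnegative combination of small moves.

\medskip\noindent\emph{Swaps.}
For a pair $\{a,b\}$, form a multigraph on the tokens held by $a$ or $b$, in which each block $B$ is an edge between $t_B(a)$ and $t_B(b)$. Call its components \emph{chains}. Say that $a$ and $b$ are \emph{linked in $B$} if $t_B(a)$ and $t_B(b)$ lie in the same link. By (B1) and (B3), the chain through $B$ consists of two parallel edges if $a$ and $b$ are linked in $B$, and otherwise it is a path with at most $D$ edges. Exchanging all tokens of a chain between $a$ and $b$ is a move, which we call a \emph{swap}.

Suppose that $Z\in\cD$ has zero net flow in every block. If two blocks of a chain share a token of $b$, they have the same value $Z_B(a,b)$. If they share a token of $a$, they have the same value $Z_B(b,a)$. So the number $Z_B(a,b)=Z_B(b,a)$ is constant along each chain, and $Z$ is the combination of the swaps with these coefficients. It remains to cancel the net flows of $X'-S$ while keeping these coefficients nonnegative.

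\medskip\noindent\emph{Rotations.}
We use two further types of moves. Each has a directed cycle of agents and is \emph{based} at one or two blocks.

\emph{Type I.} Let $a$ and $b$ hold tokens of the link $B\cap B'$, and let $c$ hold none. Apply the swap of $\{b,c\}$ that contains $t_B(b)$. Then $a$ and $c$ both hold tokens of the link, and they exchange them. This move is based at $B$ and $B'$, and its cycle is $a\to b\to c\to a$.

\emph{Type II.} Take a block $B$ and a simple directed cycle on three to five agents, no two consecutive ones being linked in $B$. For each arc $a\to b$, delete the edge $B$ from the chain of $\{a,b\}$ through $B$, and let $a$ and $b$ exchange the tokens of the half that contains $t_B(b)$. This move is based at $B$.

To see that the result is an assignment, note that the tokens of $B$ are permuted along the cycle. In any other block that a half meets, its two agents exchange their tokens. If the halves of distinct arcs $a\to b$ and $a'\to b'$ meet a common block other than $B$, then they leave $B$ through the same link, by (B3). Agents $b$ and $b'$ hold tokens of that link, while $a$ and $a'$ do not. So the four agents are distinct and the exchanges do not interfere.

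Both types have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The net flow is one unit along the cycle in the blocks where the rotation is based, and zero in all other blocks.
\item If $a$ takes a token $t$ from $b$, then the cycle uses the pair $\{a,b\}$, and the chain of $\{a,b\}$ containing $t$ passes through a block where the rotation is based.
\end{enumerate}
Every swap or rotation moves at most $5D$ tokens, and so changes at most $M$ entries.

\medskip\noindent\emph{Canceling the net flows.}
Put $\eta=\varepsilon/n$, and let $\alpha_B$ be the net flow of $X'-S$ in $B$. Then $|\alpha_B|\le2\eta$. We now give coefficients to the rotations. The \emph{load} of a pair of agents in $B$ is the total coefficient of the rotations based at $B$ whose cycles use that pair.

First consider a link $B\cap B'$, and let $J$ be the set of its holders, so that $|J|\le n/2$. On pairs inside $J$ we have $\alpha_B=\alpha_{B'}$. For all $a,b\in J$ with $\alpha_B(a,b)>0$ and all $c\notin J$, give the type I rotation $a\to b\to c\to a$ the coefficient $\alpha_B(a,b)/(n-|J|)\le4\eta/n$. Do this for every link. A linked pair receives load at most $2\eta$. Any other pair receives load at most $2\cdot\frac n2\cdot\frac{4\eta}n=4\eta$. After these rotations are subtracted, the remaining net flow $\alpha'_B$ is conserved, vanishes on linked pairs, and satisfies $|\alpha'_B|\le6\eta$.

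Next fix $B$. For agents $a$ and $r$, define a random route from $a$ to $r$ as follows. It is empty if $a=r$. It is the arc $a\to r$ if they are distinct and not linked in $B$. Otherwise it is $a\to c\to r$, where $c$ is uniform among the at least $n/2$ agents who hold no token of their link.

For each $(a,b)$ with $\alpha'_B(a,b)>0$, pick $r$ uniformly from $[n]$. Form the closed walk consisting of $a\to b$, the route from $b$ to $r$, and the reverse of the route from $a$ to $r$. Weight this walk by $\alpha'_B(a,b)$. Since $\alpha'_B$ is conserved, the routes cancel in expectation, and the expected total net flow of the walks is $\alpha'_B$. Each walk has at most five arcs, and none joins a linked pair. It splits into simple cycles, and those of length two carry no net flow. The remaining cycles, weighted by their probabilities, give coefficients of type II rotations that cancel $\alpha'_B$.

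We bound the new load of a pair $\{a,b\}$. Its use as the initial arc contributes at most $6\eta$. The routes starting at any one agent have total weight at most $6\eta n$. A route from $a$ begins with $a\to b$ with probability at most $\frac1n+\frac12\cdot\frac2n=\frac2n$. The arc $a\to b$ is the second arc of a route for at most $n/2$ starting agents, each time with probability at most $2/n^2$. Counting both orientations, the new load is at most $6\eta+2(12\eta+6\eta)=42\eta$. So every total load is at most $46\eta$.

\medskip\noindent\emph{The distribution.}
Let $Z$ be $X'-S$ minus the weighted sum of all the rotations. By (a), its net flows vanish. By (b), and since a chain has at most $D$ blocks,
\[ Z_B(a,b)\ \ge\ \frac1n-\eta-46\eta D\ \ge\ 0 .\]
Thus $Z$ is a nonnegative combination of swaps, and $X'-S$ is a nonnegative combination of polynomially many swaps and rotations. Each of these moves equals $-1$ on at least one of the $N$ entries where $S$ is $1$, so the coefficients sum to at most $N$. Perform each move with probability $h$ times its coefficient, and otherwise stay at $S$.
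\end{proof}

Call a sample from this distribution a \emph{step towards $X'$}. Since $S'$ has $0/1$ entries, the formula for $\E S'$ shows that an entry $(j,t)$ changes with probability $hX'_{jt}$ if $S_{jt}=0$, and with probability $h(1-X'_{jt})$ if $S_{jt}=1$. Note also that $X'_{jt}\le2/n\le1/2$.

We now define the walk. For each anchor $y$ of an agent $j$, let $f\in\cD$ be the matrix whose row $j$ is $(1-\frac1n)y$ and whose other rows are $-y/n$. Then $\ip fZ=\ip y{Z_j}$ for $Z\in\cD$, and $\|f\|^2\le N$. Let $F$ be the linear map whose columns are these at most $nL$ matrices. For every coefficient vector $c$,
\begin{equation}\label{eq:F}
\|Fc\|_\infty\le2L\|c\|_\infty\qquad\text{and}\qquad\|Fc\|_\infty\le2\sqrt L\,\|c\| .
\end{equation}
Writing $\mathrm{Id}$ for the identity, set
\[ \kappa=\frac{\varepsilon}{4LK},\qquad G=\frac\kappa nFF^{\top},\qquad R=\mathrm{Id}-h(\mathrm{Id}+G),\qquad T=2N^2 .\]
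The eigenvalues of $G$ lie in $[0,\kappa LN]\subseteq[0,N]$, so those of $R$ lie in $[0,1-h]$.

\begin{algorithm}[ht]
\caption{Walk with Feedback}\label{alg:walk}
\begin{algorithmic}[1]
\STATE Start from any assignment and take $T$ steps towards $X$. Call the result $S^0$.
\FOR{$\tau=0$ to $T-1$}
\STATE Let $E_\tau=S^\tau-X-(1-h)^\tau(S^0-X)$.
\STATE Obtain $S^{\tau+1}$ by a step towards $X-GE_\tau$ if $\|F^\top E_\tau\|_\infty\le K$, and towards $X$ otherwise.
\ENDFOR
\STATE Return $S^T$ if it satisfies \eqref{eq:anchor} and \eqref{eq:test}. Otherwise restart.
\end{algorithmic}
\end{algorithm}

Every target in Algorithm~\ref{alg:walk} is $\varepsilon$-uniform. Indeed, $GE_\tau\in\cD$, and when it is used, \eqref{eq:F} gives $\|GE_\tau\|_\infty\le2LK\kappa/n=\varepsilon/(2n)$. The analysis needs two more lemmas. The first says that the walk does not concentrate on any fixed set of entries.

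\begin{lemma}\label{lem:occupancy}
Fix a nonnegative $\phi\in\R^{n\times\Omega}$ and a time $\tau\ge0$. With probability at least $1-e^{-\lambda}$,
\[ \ip\phi{S^\tau}\le15\|\phi\|_1/n+3M\lambda\|\phi\|_\infty .\]
\end{lemma}
\begin{proof}
Assume $\|\phi\|_\infty=1$, and put $\mu=\|\phi\|_1/n$ and $\gamma=1/(2M)$. Consider a step from an assignment $S$ with $\ip\phi S=x$. Let $\Delta^+$ and $\Delta^-$ be the $\phi$-weights of the entries switched on and off. Then $\Delta^++\Delta^-\le M$, $\E\Delta^+\le2h\mu$, and $\E\Delta^-\ge hx/2$. Using $e^s\le1+s+s^2$ for $|s|\le1$,
\[ \E e^{\gamma(\Delta^+-\Delta^-)}\le1+\gamma\,\E\bigl[\tfrac32\Delta^+-\tfrac12\Delta^-\bigr]\le1+h\gamma(3\mu-x/4).\]
This is at most $1-h$ when $x\ge12\mu+8M$. For smaller $x$ we use $1+3\gamma\mu\le e^{3\gamma\mu}$. In both cases,
\[ \E e^{\gamma\ip\phi{S'}}\le(1-h)e^{\gamma x}+h\,e^{\gamma(15\mu+8M)} .\]
Initially $x\le N$, at least $T$ steps precede $S^\tau$, and $(1-h)^T\le e^{-N}$. Hence $\E e^{\gamma\ip\phi{S^\tau}}\le2e^{\gamma(15\mu+8M)}$. The claim follows from Markov's inequality, since $8M+2M(\lambda+1)\le3M\lambda$.
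\end{proof}

We track two kinds of matrices $\theta$, which we call \emph{probes}, each with two parameters $V$ and $\omega$.
\begin{itemize}
\item An \emph{anchor probe} is a column of $F$. Put $V=1/\kappa$ and $\omega=2\sqrt L$.
\item A \emph{test probe} has a test vector $u$ in one row and zeros elsewhere. Put $V=\|u\|^2/n$ and $\omega=2+2\sqrt{L\kappa V}$.
\end{itemize}
The effect of the feedback is that $V$ does not depend on the length of an anchor.

\begin{lemma}\label{lem:decay}
For every probe $\theta$, the matrices $\theta_q=R^q\theta$ satisfy
\[ \sum_{q\ge0}h\|\theta_q\|^2\le nV\qquad\text{and}\qquad\|\theta_q\|_\infty\le\omega(1-h)^{q/2}.\]
\end{lemma}
\begin{proof}
Since $R^{2q}\preceq R^q$, the sum is at most $h\,\theta^\top(\mathrm{Id}-R)^{-1}\theta=\theta^\top(\mathrm{Id}+G)^{-1}\theta$. For a test probe this is at most $\|u\|^2$. For an anchor probe we have $G\succeq\frac\kappa n\theta\theta^\top$, so it is at most $\|\theta\|^2/(1+\kappa\|\theta\|^2/n)\le n/\kappa$.

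For the second bound, note that $RF=F\hat R$, where $\hat R=\mathrm{Id}-h(\mathrm{Id}+\frac\kappa nF^\top F)$ also has its eigenvalues in $[0,1-h]$. An anchor probe is $Fe$ for a unit vector $e$. So $\theta_q=F\hat R^qe$, and \eqref{eq:F} gives $\|\theta_q\|_\infty\le2\sqrt L(1-h)^q$.

For a test probe, define the polynomial $\psi$ by $x\psi(x)=(1-h)^q-(1-h-hx)^q$. Then
\[ \theta_q=(1-h)^q\theta-Fc,\qquad c=\frac\kappa nF^\top\psi(G)\theta,\qquad \|c\|^2=\frac\kappa n\,\theta^\top G\,\psi(G)^2\,\theta .\]
On the spectrum of $G$ we have $0\le x\psi(x)\le(1-h)^q$ and $0\le\psi(x)\le qh(1-h)^{q-1}\le1$. Hence $\|c\|^2\le\kappa V(1-h)^q$, and \eqref{eq:F} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Consider one run of Algorithm~\ref{alg:walk}. For $\sigma\ge1$, let $\xi_\sigma$ be $S^\sigma$ minus its conditional expectation given the past, and put
\[ \tilde E_\tau=\sum_{\sigma=1}^\tau R^{\tau-\sigma}\xi_\sigma .\]
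For a probe $\theta$ and a fixed $\tau\le T$, the number $\ip\theta{\tilde E_\tau}=\sum_\sigma\ip{\theta_{\tau-\sigma}}{\xi_\sigma}$ is a sum of martingale differences bounded by $2M\omega$.

Suppose that the bound of Lemma~\ref{lem:occupancy} holds at all times $0,\dots,T-1$ for the entrywise squares $\theta_q^2$, for all probes and all $q<T$. These matrices do not depend on the walk. A step changes at most $M$ entries. By the Cauchy--Schwarz inequality, the conditional variance of $\ip{\theta_q}{\xi_\sigma}$ is therefore at most
\[ hM\Bigl(\frac2n\|\theta_q\|^2+\ip{\theta_q^2}{S^{\sigma-1}}\Bigr)\le hM\Bigl(\frac{17}n\|\theta_q\|^2+3M\lambda\|\theta_q\|_\infty^2\Bigr).\]
By Lemma~\ref{lem:decay}, these variances sum to at most $17MV+3M^2\lambda\omega^2$. Outside an event of probability $2e^{-\lambda}$, Lemma~\ref{lem:freedman} then gives
\begin{equation}\label{eq:final}
|\ip\theta{\tilde E_\tau}|\le6\sqrt{M\lambda V}+4M\lambda\omega .
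\end{equation}
There are at most $n(L+m^2)\le2m^3$ probes, and $T\le2m^4$. So \eqref{eq:final} holds for all probes and all $\tau\le T$, except with probability at most $2m^3(T^2+2T)e^{-\lambda}\le1/2$. Assume that it does.

For an anchor probe, the right-hand side of \eqref{eq:final} equals $0.6K+8M\lambda\sqrt L\le K-1$. For a test probe, it is at most $7\sqrt{M\lambda V}+8M\lambda$, because $L\kappa\le1/(1600M\lambda)$.

Define $E_T$ by the same formula as the other $E_\tau$. We claim that $E_\tau=\tilde E_\tau$ for all $\tau\le T$. Both vanish at $\tau=0$. If they agree at time $\tau$, the bound for anchor probes shows that the next step is towards $X-GE_\tau$. Then
\[ S^{\tau+1}-X=(1-h)(S^\tau-X)-hGE_\tau+\xi_{\tau+1},\]
and so $E_{\tau+1}=RE_\tau+\xi_{\tau+1}=\tilde E_{\tau+1}$.

It follows that $S^T-X=\tilde E_T+(1-h)^T(S^0-X)$. The last term contributes at most $2Ne^{-N}\le1$ to the left-hand sides of \eqref{eq:anchor} and \eqref{eq:test}. Hence $S^T$ satisfies both inequalities, and a run succeeds with probability at least $1/2$.

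A run has $2T$ steps. Each target is computed directly from the input, $S^0$, $S^\tau$, and $(1-h)^\tau$, so for rational input all numbers have polynomial length. The expected running time is therefore polynomial.
\end{proof}

\section{Conclusion and Future Work}
We have shown that laminar capacities, however tight and deeply nested, force envy of at most polylogarithmically many goods, for any number of agents with additive valuations.

Whether one good suffices remains open for four or more agents. A natural intermediate goal is a constant bound, or one that is polylogarithmic in $n$ alone. Two of our four logarithmic factors come from the depth of the block system, one from the number of menus, and one from the union bound.

The rounding argument uses the forest structure only through Lemma~\ref{lem:step}. It would be interesting to find analogues of that lemma, and of Theorem~\ref{thm:blocks}, for gammoids or graphic matroids.

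\end{document}
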